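\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\title{Cuntz-Pimsner $C^*$-algebras and complete invariants of subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Oo_X$ be Carlsen's $C^*$-algebra of a subshift $X$, and let $\E_X\subseteq\Oo_X$ be the operator system spanned by the elements $S_\mu S_\nu^*$. We prove, for all subshifts, that the triple $(\Oo_X,C(X),\E_X)$ is a complete invariant of continuous orbit equivalence, and that its full corners determine exactly the flow equivalence class. We also prove that continuous orbit equivalence always implies flow equivalence. For subshifts without periodic points $\E_X$ is superfluous. In general it is not: two examples show that a published characterization of flow equivalence of sofic shifts by $(\Oo_X\otimes\K,C(X)\otimes c_0)$ fails in both directions.

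\medskip
\noindent\textit{Keywords:} $C^*$-algebras, subshifts, continuous orbit equivalence, flow equivalence, Cuntz-Pimsner algebras, groupoids.

\medskip
\noindent Mathematics Subject Classification 2020: Primary: 46L55, Secondary: 37B10.
\end{abstract}

\section{Introduction}

The $C^*$-algebras which Cuntz and Krieger attached to shifts of finite type in \cite{CK} carry complete dynamical information once their diagonals are taken into account. Diagonal-preserving isomorphism corresponds to continuous orbit equivalence, and diagonal-preserving stable isomorphism corresponds to flow equivalence. This is due to Matsumoto \cite{Mat10} and Matsumoto and Matui \cite{MM} in the irreducible case, and to Carlsen, Eilers, Ortega and Restorff \cite{CEOR} for all shifts of finite type.

In \cite{Car} Carlsen, building on \cite{Mat97}, associated a Cuntz-Pimsner algebra $\Oo_X$ with an arbitrary subshift $X$. His Theorem 8.6 says that conjugate one-sided subshifts have gauge-equivariantly isomorphic algebras. The strongest subsequent results known to us are those of Brix and Carlsen \cite{BC}. They characterize one-sided conjugacy and eventual conjugacy, and they treat \emph{stabilizer-preserving} continuous orbit equivalence and flow equivalence by means of additional cocycle conditions. For sofic shifts with no periodic points isolated in past equivalence, they state that $(\Oo_X,C(X))$ determines the continuous orbit equivalence class, that $(\Oo_X\otimes\K,C(X)\otimes c_0)$ is a complete invariant of flow equivalence, and that continuous orbit equivalence implies flow equivalence. Whether the last implication holds in general is asked in \cite{CEOR} and \cite{Brix}.

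One would like these three statements to be true for every subshift. We will prove that the third is (Theorem \ref{thm:coefe}), and that the first two are false already for the sofic shifts just mentioned (Theorems \ref{thm:exA} and \ref{thm:exB}).

We will also find what should replace them. The missing datum is the operator system $\E_X=\overline{\operatorname{span}}\{S_\mu S_\nu^*\}$, which is all of $\Oo_X$ when $X$ is of finite type. Two arbitrary subshifts are continuously orbit equivalent if and only if their triples $(\Oo_X,C(X),\E_X)$ are isomorphic (Theorem \ref{thm:coe}). Two arbitrary two-sided subshifts are flow equivalent if and only if the triple of one is isomorphic to a full corner, cut out by a closed set, of a matrix amplification of the triple of the other. The gauge-equivariant version characterizes two-sided conjugacy (Theorem \ref{thm:fe}). For a class containing all shifts of finite type and all subshifts without periodic points, $\E_X$ can be left out (Theorem \ref{thm:P}).

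We work with the non-\'etale groupoid of $X$ itself, whose connection with $\Oo_X$ goes back to Thomsen \cite{Tho}. Our recovery of it from the algebra follows the pattern of \cite{Ren}, and the use of winding numbers at periodic points is taken from \cite{CRST}. Our construction of a flow equivalence is modelled on \cite[Proposition 3.2]{CEOR}, where positivity of a cocycle is a hypothesis. The main new dynamical point is that this positivity can always be arranged (Lemma \ref{lem:pos}).

\section{Notation and preliminaries}

We write $\No$ for the non-negative integers and $[m]$ for $\{1,\dots,m\}$. A \emph{subshift} is a non-empty closed set $X\subseteq\al^{\No}$, with $\al$ finite, such that $\sigma(X)\subseteq X$, where $\sigma(x)_i=x_{i+1}$. For words $\mu,\nu$, the set of points beginning with $\mu$ is $C(\mu)$, and $C(\mu,\nu)=\{\nu x\in X\mid\mu x\in X\}$. A \emph{cycle} is the orbit of a periodic point, and a point is \emph{aperiodic} if it is not eventually periodic. For $c:X\to\Z$ we put $c^{(n)}=\sum_{i=0}^{n-1}c\circ\sigma^i$.

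For $\bx\in\al^\Z$ let $\bx^n=\bx_n\bx_{n+1}\cdots$. The two-sided subshift of $X$ is $\Lambda_X=\{\bx\mid\bx^n\in X\text{ for all }n\in\Z\}$. Every two-sided subshift is $\Lambda_X$ for a unique $X$ with $\sigma(X)=X$.

A homeomorphism $h:X\to Y$ is a \emph{continuous orbit equivalence} if there are continuous $k,l:X\to\No$ with $\sigma^{l(x)}h(x)=\sigma^{k(x)}h(\sigma x)$ for all $x$, and the same holds for $h^{-1}$. The \emph{suspension} of a two-sided subshift $\Lambda$ is $\Lambda\times\R$ modulo $(\bx,t+1)\sim(\sigma\bx,t)$. Two-sided subshifts are \emph{flow equivalent} if some homeomorphism of their suspensions maps flow lines onto flow lines, preserving direction. A \emph{symbol expansion} replaces every occurrence of one letter $a$ by $a*$, where $*$ is a new letter.

\begin{theorem}[\cite{PS}; cf. \cite{BCE}]\label{thm:PS}
Flow equivalence of two-sided subshifts is the equivalence relation generated by conjugacy and symbol expansion.
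\end{theorem}

Let $\D_X$ be the $C^*$-algebra of bounded functions on $X$ generated by the functions $1_{C(\mu,\nu)}$. It contains $C(X)$, and $1_E\in\D_X$ implies $1_{\sigma(E)}\in\D_X$ \cite[Lemma 8.3]{Car}. By \cite[Theorem 7.2, Remark 7.3]{Car}, $\Oo_X$ is the universal $C^*$-algebra generated by partial isometries $S_a$, $a\in\al$, such that $1_{C(\mu,\nu)}\mapsto S_\nu S_\mu^*S_\mu S_\nu^*$ extends to a $*$-homomorphism on $\D_X$. Here $S_\mu=S_{\mu_1}\cdots S_{\mu_{|\mu|}}$. The gauge action is $\gamma_z(S_a)=zS_a$. We will use the gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Kat}: a $*$-homomorphism from $\Oo_X$ which is injective on $\D_X$ and intertwines $\gamma$ with a circle action is injective.

\section{Groupoids associated with subshifts}

Let $G(X)$ be the set of triples $g=(x,n,y)\in X\times\Z\times X$ such that $\sigma^kx=\sigma^ly$ for some $k,l\in\No$ with $k-l=n$. We call $g$ an \emph{arrow} with range $r(g)=x$, source $s(g)=y$ and degree $n$. Its \emph{length} is the least possible $k+l$. The product is $(x,n,y)(y,n',y')=(x,n+n',y')$. The sets
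\[
Z(\mu,\nu)=\{(\mu x,|\mu|-|\nu|,\nu x)\mid \mu x,\nu x\in X\}
\]
are a basis of compact open sets for a groupoid topology. A sequence of arrows converges exactly when its ranges, sources and degrees converge and its lengths are bounded. The arrows of length at most $R$ form a compact open set.

For $y\in Y\times[m]$ let $\bar y\in Y$ be the first coordinate. We call $y$ eventually periodic or aperiodic if $\bar y$ is. For a closed set $F\subseteq Y\times[m]$ let
\[
G(F)=\{(y,n,y')\in F\times\Z\times F\mid(\bar y,n,\bar y')\in G(Y)\},
\]
with length and topology inherited from $G(Y)\times[m]^2$. A \emph{slice} is a compact open subset of $G(F)$ on which $r$ and $s$ are injective. The traces of the sets $Z(\mu,\nu)\times\{(i,j)\}$ are the \emph{basic} slices, and every compact open set is a finite disjoint union of these. Isomorphisms of these groupoids are always understood to be homeomorphisms.

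An arrow with aperiodic range is determined by its range and source. Moreover, an equation $\sigma^kx=\sigma^lx$ with $k\ne l$ has only finitely many solutions. This gives the following fact.
\begin{itemize}
\item[(F)] For each $R$, only finitely many points of $F$ are the range of two distinct arrows of length at most $R$ with the same source.
\end{itemize}

\begin{lemma}\label{lem:rigid}
Let $\Theta:G(F)\to G(F)$ be continuous, with $r\circ\Theta=r$ and $s\circ\Theta=s$. Then the arrows with $\Theta(g)\neq g$ are isolated and have eventually periodic range, and each compact set contains only finitely many of them.
\end{lemma}

\begin{proof}
These arrows form a clopen set, because the degree is locally constant. On a compact set both $g$ and $\Theta(g)$ have bounded length, so the intersection is finite by (F). A finite open set consists of isolated points.
\end{proof}

Put $e_x=(x,1,\sigma x)$. The set of these arrows is open and homeomorphic to $X$. Given a continuous $h:X\to F$, homomorphisms $\Psi:G(X)\to G(F)$ extending $h$ correspond to functions $c:X\to\Z$ with $(hx,c(x),h\sigma x)\in G(F)$ for all $x$, through the formula
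\[
\Psi(x,k-l,y)=(hx,\,c^{(k)}(x)-c^{(l)}(y),\,hy)\qquad(\sigma^kx=\sigma^ly).
\]
We call $c$ the \emph{cocycle} of $\Psi$. The map $\Psi$ is continuous exactly when $c$ is continuous and the arrows $\Psi(e_x)$ have bounded length. In that case, writing $\bar h(x)=\overline{h(x)}$, there is an integer $K\ge\|c\|_\infty$ with
\begin{equation}\label{eq:step}
\bar h(\sigma x)_j=\bar h(x)_{j+c(x)}\qquad(x\in X,\ j\ge K).
\end{equation}
Thus a homeomorphism $h:X\to Y$ is a continuous orbit equivalence exactly when $h$ and $h^{-1}$ both extend to continuous homomorphisms.

\begin{lemma}\label{lem:pos}
Let $h:X\to F$ be continuous and injective, and let $c$ be the cocycle of a continuous homomorphism extending $h$. Call a cycle \emph{bad} if the sum of $c$ over it is at most $0$.
\begin{itemize}
\item[a)] There are only finitely many bad cycles, and each contains an isolated point of $X$.
\item[b)] If $\sup_nc^{(n)}(x)<\infty$, then the orbit of $x$ ends in a bad cycle.
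\item[c)] If there are no bad cycles, then $c^{(N)}\ge1$ on $X$ for some $N\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x\approx_Mx'$ if $h(x)$ and $h(x')$ have the same second coordinate and $\bar h(x)$, $\bar h(x')$ have the same first $M$ letters. Since $h$ is a homeomorphism onto its image, there is an $L\ge2K$ such that $x\approx_Lx'$ implies
\[
x_0=x_0',\qquad c(x)=c(x'),\qquad\sigma x\approx_K\sigma x'.
\]
Together with \eqref{eq:step} this shows that
\begin{equation}\label{eq:agree}
M\ge L\text{ and }x\approx_Mx'\quad\Longrightarrow\quad\sigma x\approx_{M-c(x)}\sigma x'.
\end{equation}

Let $P=\{x\mid c^{(n)}(x)\le0\text{ for all }n\ge0\}$. If $x\in P$ and $x'\approx_Lx$, then \eqref{eq:agree} gives inductively $\sigma^nx\approx_{L-c^{(n)}(x)}\sigma^nx'$ for all $n$. Hence $x_n=x'_n$ for all $n$, so $x=x'$. The classes of $\approx_L$ are open and finite in number, so $P$ is a finite set of isolated points.

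Suppose $\sup_nc^{(n)}(x)<\infty$. For any $t_0$, choose $t\ge t_0$ maximizing $c^{(t)}(x)$. Then $\sigma^tx\in P$. So the orbit of $x$ visits $P$ infinitely often and ends in a cycle meeting $P$, which is necessarily bad. This proves b). Applying the same argument to a point of a bad cycle proves a).

If there are no bad cycles, then by b) and compactness there is an $M$ such that each $x$ satisfies $c^{(n)}(x)\ge1$ for some $n\le M$. Cutting an orbit segment into such pieces gives $c^{(N)}\ge\lfloor N/M\rfloor-MK$, which proves c).
\end{proof}

\begin{proposition}\label{prop:coe}
A continuous orbit equivalence $h:X\to Y$ extends to an isomorphism $G(X)\to G(Y)$. In particular, $h(x)$ is eventually periodic if and only if $x$ is.
\end{proposition}

\begin{proof}
Let $\Psi$ and $\Psi'$ be continuous homomorphisms extending $h$ and $h^{-1}$, and let $c$ be the cocycle of $\Psi$.

Suppose that $x$ is aperiodic and $h(x)$ is eventually periodic. The points $y_n=h(\sigma^nx)$ are distinct, and their orbits all end in one cycle. Let $d_n$ be the number of steps $y_n$ needs to reach that cycle. Since $\sigma$ is finite-to-one, $d_n\to\infty$. By \eqref{eq:step}, $\sigma^Ky_{n+1}=\sigma^{K+c(\sigma^nx)}y_n$, so $c(\sigma^nx)=d_n-d_{n+1}$ for large $n$. Hence $c^{(n)}(x)\to-\infty$, contradicting Lemma \ref{lem:pos} b). By symmetry, $h(x)$ is eventually periodic exactly when $x$ is.

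By Lemma \ref{lem:rigid}, $\Psi'\Psi(e_x)=e_x$ outside a finite set $Q$ of isolated points. If $x$ lies on a cycle disjoint from $Q$, then $\Psi'\Psi$ is the identity on the isotropy group at $x$. The isotropy groups at $x$ and $h(x)$ are both infinite cyclic, so $\Psi$ maps one isomorphically onto the other.

On each of the finitely many remaining cycles choose a point $x\in Q$, and let $q\Z$, $q>0$, be the set of degrees of the isotropy at $h(x)$. The sum of $c$ over the cycle lies in $q\Z$. Change $c(x)$ by a multiple of $q$ so that this sum becomes $q$. The new homomorphism, which we still call $\Psi$, is continuous and is bijective on every isotropy group. Two points are joined by an arrow exactly when their images are, so $\Psi$ is bijective.

Finally, Lemma \ref{lem:rigid} applied to $\Psi\Psi'$ shows that $\Psi^{-1}(e_y)=\Psi'(e_y)$ except at finitely many isolated points $y$. So $\Psi^{-1}$ is continuous.
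\end{proof}

The last assertion answers a question raised in \cite[Section 3.1]{CEOR}.

\section{The operator system associated with a subshift}\label{sec:model}

For $z\in\T$ define $S_a(z)$ on $\ell^2(X)$ by $S_a(z)\delta_x=z\delta_{ax}$ if $ax\in X$, and $S_a(z)\delta_x=0$ otherwise. Then $S_\nu S_\mu^*S_\mu S_\nu^*$ is multiplication by $1_{C(\mu,\nu)}$. By the universal property and gauge-invariant uniqueness, we may regard $\Oo_X$ as a subalgebra of $C(\T,B(\ell^2(X)))$, with $\gamma$ acting by rotation.

An element $T\in\Oo_X$ is thus a matrix with \emph{entries} $T_{x,y}\in C(\T)$. Let $T(x,n,y)$ be the $n$th Fourier coefficient of $T_{x,y}$. The elements $S_\mu fS_\nu^*$, $f\in\D_X$, span a dense $*$-subalgebra. Such an element takes the value $f(x)$ at $(\mu x,|\mu|-|\nu|,\nu x)\in Z(\mu,\nu)$ and vanishes off $Z(\mu,\nu)$. We obtain the following facts.
\begin{itemize}
\item[(M1)] Each $T\in\Oo_X$ is a function on $G(X)$ with $|T(g)|\le\|T\|$, and it is a norm limit of elements supported on arrows of bounded length.
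\item[(M2)] The function $x\mapsto T(x,0,x)$ belongs to $\D_X$.
\item[(M3)] Left convolution represents $\Oo_X$ faithfully on $\ell^2(G(X))$.
\end{itemize}
For (M3), note that $\ell^2(X)\otimes L^2(\T)=\ell^2(X\times\Z)$ is a direct sum of invariant subspaces, each a copy of some $\ell^2(s^{-1}(y))$ on which $T$ acts by convolution, and every $y$ occurs.

\begin{definition}
We let $\E_X$ be the closed linear span of the elements $S_\mu S_\nu^*=1_{Z(\mu,\nu)}$.

A \emph{transversal} for $Y$ is a closed set $F\subseteq Y\times[m]$, for some $m$, such that $1_F$ belongs to $\D_Y\otimes\C^m\subseteq M_m(\Oo_Y)$ and is a full projection in $M_m(\Oo_Y)$. We put $\Oo_F=1_FM_m(\Oo_Y)1_F$ and let $\E_F$ be the closure of $1_FM_m(\E_Y)1_F$.
\end{definition}

The subshift $Y$ is a transversal for itself. In general $C(F)=1_F(C(Y)\otimes\C^m)$, the gauge action restricts to $\Oo_F$, and (M1) and (M3) hold for $\Oo_F$ and $G(F)$. The space $\E_F$ is the closed span of the functions $1_B$ with $B$ a slice, so its elements are \emph{continuous} functions on $G(F)$. If $X$ is of finite type, then $\D_X=C(X)$ and $\E_X=\Oo_X$.

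\begin{lemma}\label{lem:full}
Let $F\subseteq Y\times[m]$ with $1_F\in\D_Y\otimes\C^m$. Then $1_F$ is full if and only if there is an $R$ such that every $y\in Y$ is the range of an arrow of length at most $R$ with source in $\bar F=\{\bar w\mid w\in F\}$.
\end{lemma}

\begin{proof}
Given $R$, sum $1_B1_F1_B^*$ over the sets $B=Z(\mu,\nu)\times\{(i,j)\}$ with $|\mu|+|\nu|\le R$. The result is a function on $Y\times[m]$ which is at least $1$, so $1_F$ is full.

Conversely, if $1_F$ is full, then $\|1-\sum_jT_j1_FT_j'\|<1$ for finitely many $T_j,T_j'$ supported on arrows of bounded length. Every diagonal entry of the sum is then non-zero, which gives the required arrows.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $F$ be a transversal for $Y$. If $F=Y$ or $\sigma(Y)=Y$, then $\E_F$ generates $\Oo_F$.
\end{lemma}

\begin{proof}
The case $F=Y$ is clear, so let $\sigma(Y)=Y$. Since $S_\mu fS_\nu^*=(S_\mu fS_\mu^*)S_\mu S_\nu^*$ and $S_\mu fS_\mu^*\in\D_Y$, it suffices to show that $C^*(\E_F)$ contains the indicator function of $F\cap(C(\mu,\nu)\times\{i\})$ for all $\mu,\nu,i$.

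Take $R$ from Lemma \ref{lem:full}. We claim that $\mu y\in Y$ if and only if $\alpha\mu y\in\bar F$ for some word $\alpha$ with $|\alpha|\le2R$. One direction follows from shift invariance. For the other, choose $\beta$ of length $R$ with $\beta\mu y\in Y$, and apply Lemma \ref{lem:full} to $\beta\mu y$.

So our set is the union of the sets $s(B)$, where $B$ runs through the traces of $Z(\alpha\mu,\nu)\times\{(j,i)\}$ with $|\alpha|\le2R$ and $j\in[m]$. Since $1_{s(B)}=1_B^*1_B$, we are done.
\end{proof}

\begin{proposition}\label{prop:up}
Let $F$ and $F'$ be transversals as in Lemma \ref{lem:gen}, and let $\Psi:G(F)\to G(F')$ be an isomorphism extending $h:F\to F'$. Then $\Phi(T)=T\circ\Psi^{-1}$ defines a $*$-isomorphism $\Oo_F\to\Oo_{F'}$ with $\Phi(\E_F)=\E_{F'}$ and $\Phi(f\circ h)=f$ for $f\in C(F')$. If $\Psi$ preserves degrees, then $\Phi$ is gauge-equivariant.
\end{proposition}

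\begin{proof}
The unitary $\ell^2(G(F))\to\ell^2(G(F'))$ induced by $\Psi$ carries convolution by $T$ to convolution by $T\circ\Psi^{-1}$. Both $\Psi$ and $\Psi^{-1}$ map slices to slices. Now use (M3) and Lemma \ref{lem:gen}.
\end{proof}

\section{Recovering the groupoid from the $C^*$-algebra}

In this section $F$ and $F'$ are transversals and $\Phi:\Oo_F\to\Oo_{F'}$ is a $*$-isomorphism with $\Phi(C(F))=C(F')$. We let $h:F\to F'$ be the homeomorphism with $\Phi(f\circ h)=f$, and we put $\hat g=(hr(g),hs(g))$ for $g\in G(F)$.

\begin{lemma}\label{lem:entries}
Let $B\subseteq G(F)$ be a slice and $V=\Phi(1_B)$.
\begin{itemize}
\item[a)] The non-zero entries of $V$ are unitaries in $C(\T)$. They sit at the positions $\hat g$ with $g$ in a dense subset $B_0$ of $B$.
\item[b)] For $g\in B_0$ let $n(g)$ be the winding number of $V_{\hat g}$. Then $\psi_B(g)=(hr(g),n(g),hs(g))$ is an arrow, and these arrows have bounded length.
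\item[c)] For each $\delta>0$ we have $|V(\psi_B(g))|>1-\delta$ for all but finitely many $g\in B_0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Suppose $(y,y')$ is not in the compact set $\{\hat g\mid g\in B\}$. Then $1_U1_B1_{U'}=0$ for some clopen neighbourhoods $U$ of $h^{-1}y$ and $U'$ of $h^{-1}y'$, and so $V_{y,y'}=0$. Thus each row and each column of $V$ has at most one non-zero entry. As $V$ is a partial isometry, each entry satisfies $|u|^2u=u$. Since $\T$ is connected, each entry is zero or unitary. The non-empty sets $B\cap r^{-1}(U)$ with $U$ clopen are a basis of $B$, and each of them meets $B_0$ because $1_{h(U)}V=\Phi(1_U1_B)\ne0$.

b) and c) The degrees of the arrows with given range and source form a coset $n_0+q\Z$, possibly with $q=0$. So $V_{\hat g}$ has the form $z^{n_0}u(z^q)$, its winding number lies in this coset, and $\psi_B(g)$ is an arrow.

Let $0<\varepsilon<1/2$, and choose $V'$ supported on arrows of length at most some $R$ with $\|V-V'\|<\varepsilon$. By (F), for all but finitely many $g\in B_0$ the entry $V'_{\hat g}$ is a monomial $\lambda z^n$. Then $|\lambda|>1-\varepsilon>\|V_{\hat g}-\lambda z^n\|$, so $n(g)=n$. Hence $\psi_B(g)$ has length at most $R$, and $|V(\psi_B(g))|>1-2\varepsilon$.
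\end{proof}

\begin{proposition}\label{prop:down}
Suppose that the functions in $\Phi(\E_F)$ and in $\Phi^{-1}(\E_{F'})$ are continuous at every arrow with eventually periodic range. Then $h$ extends to an isomorphism $G(F)\to G(F')$.
\end{proposition}

\begin{proof}
We first define a continuous map $\Psi$. Let $B$, $B_0$ and $V$ be as in Lemma \ref{lem:entries}. Isolated points of $B$ lie in $B_0$. Let $g\in B$ be non-isolated and let $g_j\to g$ with $g_j\in B_0\setminus\{g\}$. The arrows $\psi_B(g_j)$ lie in a compact set, and any cluster point $g'$ has range and source $\hat g$.

If $hr(g)$ is aperiodic, there is only one such arrow. If $hr(g)$ is eventually periodic, then $V$ is continuous at $g'$, so $|V(g')|=1$ by Lemma \ref{lem:entries} c). The Fourier coefficients of $V_{\hat g}$ have square sum at most $1$, so $V_{\hat g}$ is a non-zero monomial. Hence $g\in B_0$ and $g'=\psi_B(g)$. It follows that $\psi_B$ extends continuously to $B$, and that
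\begin{equation}\label{eq:B0}
g\in B\text{ and }hr(g)\text{ eventually periodic}\quad\Longrightarrow\quad g\in B_0.
\end{equation}
If $g$ lies in two slices $B$ and $B'$, then $1_U1_B=1_U1_{B'}$ for a small clopen neighbourhood $U$ of $r(g)$. So $\Phi(1_B)$ and $\Phi(1_{B'})$ have the same entry at $\hat g$, and $\psi_B(g)=\psi_{B'}(g)$. The maps $\psi_B$ therefore combine to a continuous map $\Psi:G(F)\to G(F')$.

Next we show that $\Psi(g_1g_2)=\Psi(g_1)\Psi(g_2)$. This is automatic if $hr(g_1)$ is aperiodic. Otherwise choose slices $B\ni g_1g_2$ and $B_i\ni g_i$ with $B_1B_2\subseteq B$. Put $V=\Phi(1_B)$ and $V_i=\Phi(1_{B_i})$. Since $1_{B_1}1_{B_2}$ is the indicator function of a subset of $B$, we have
\[
V_1V_2=(V_1V_2)(V_1V_2)^*V.
\]
By \eqref{eq:B0} and Lemma \ref{lem:entries} a), the matrix $(V_1V_2)(V_1V_2)^*$ is diagonal with entry $1$ at $hr(g_1)$. Hence $(V_1)_{\hat g_1}(V_2)_{\hat g_2}=V_{\widehat{g_1g_2}}$, and the winding numbers add.

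Construct $\Psi'$ from $\Phi^{-1}$ in the same way. By symmetry it remains to prove $\Psi'\Psi(g)=g$. By Lemma \ref{lem:rigid} we may assume that $g=(x,n,x')$ is isolated and that $x$ is eventually periodic. Put $V=\Phi(1_{\{g\}})$. This matrix has a single non-zero entry, and $p=VV^*$ has the single entry $1$ at $(hx,hx)$.

Choose a slice $B'\ni\Psi(g)$ and put $W=p1_{B'}$. The only non-zero entry of $W$ is at $\hat g$, and it has the same winding number as $V_{\hat g}$. The corner $p\Oo_{F'}p$ is the algebra $C^*(z^q)\subseteq C(\T)$, where $q\Z$ is the set of degrees of the isotropy at $hx$. In this corner $VW^*$ is a unitary of winding number $0$, so it equals $e^{iA}$ for some self-adjoint $A\in p\Oo_{F'}p$. Thus $V=e^{iA}W$. Applying $\Phi^{-1}$ and taking the entry at $(x,x')$ gives
\[
z^n=e^{ia(z)}\,\Phi^{-1}(1_{B'})_{x,x'}(z)
\]
with $a:\T\to\R$ continuous. So $\Phi^{-1}(1_{B'})_{x,x'}$ has winding number $n$, which says that $\Psi'\Psi(g)=g$.
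\end{proof}

\begin{proposition}\label{prop:gauge}
If $\Phi$ is gauge-equivariant, then $h$ extends to a degree-preserving isomorphism $G(F)\to G(F')$.
\end{proposition}

\begin{proof}
Let $B$ be a slice of constant degree $n$. The entries of $\Phi(1_B)$ are multiples of $z^n$, so $\psi_B(g)=(hr(g),n,hs(g))$ on $B_0$. These arrows lie in a compact set and $B_0$ is dense in $B$. So the same formula defines arrows of bounded length for all $g\in B$. Hence $(x,n,x')\mapsto(hx,n,hx')$ is a continuous homomorphism, and $\Phi^{-1}$ supplies its inverse.
\end{proof}

\section{Transversals and flow equivalence}

\begin{proposition}\label{prop:flow}
Let $F$ be a transversal for $Y$ and let $\Psi:G(X)\to G(F)$ be an isomorphism. Then $\Lambda_X$ and $\Lambda_Y$ are flow equivalent. If $\Psi$ preserves degrees, they are conjugate.
\end{proposition}

\begin{proof}
Let $h:X\to F$ be the underlying homeomorphism and $c$ the cocycle. Since $\Psi$ is injective, no cycle has sum $0$. By Lemma \ref{lem:pos} a) we can choose an isolated point $x$ on each of the finitely many bad cycles. Put $\Theta(e_x)=(x,1-2p,\sigma x)$ at these points, where $p$ is the least period of $x$, and put $\Theta(e_x)=e_x$ elsewhere. This defines a continuous homomorphism of $G(X)$ which inverts the isotropy on the bad cycles and satisfies $\Theta^2=\mathrm{id}$. Replacing $\Psi$ by $\Psi\Theta$, we may assume that there are no bad cycles.

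By Lemma \ref{lem:pos} c), $c^{(N)}\ge1$ for some $N$. Hence $c^{(n)}\to\infty$ uniformly, and $c^{(n)}\ge-K_0$ for all $n$ and some $K_0\geq0$. With $K'=K+K_0$, iterating \eqref{eq:step} gives
\begin{equation}\label{eq:iter}
\bar h(\sigma^nx)_i=\bar h(x)_{i+c^{(n)}(x)}\qquad(n\ge0,\ i\ge K').
\end{equation}
For $\bx\in\Lambda_X$ and $n\in\Z$, let $c(\bx,n)$ be the degree of $\Psi(\bx^0,n,\bx^n)$. It tends to $\pm\infty$ as $n\to\pm\infty$, uniformly in $\bx$, with steps of size at most $K$. By \eqref{eq:iter} the formula
\begin{equation}\label{eq:H}
H(\bx)_{i+c(\bx,n)}=\bar h(\bx^n)_i\qquad(n\in\Z,\ i\ge K')
\end{equation}
is consistent. It defines a continuous map $H:\Lambda_X\to\Lambda_Y$ with $H(\sigma^n\bx)=\sigma^{c(\bx,n)}H(\bx)$.

\emph{Claim 1. If $H(\bx)=\sigma^jH(\bw)$, then $\bx=\sigma^n\bw$ for some $n$ with $c(\bw,n)=j$.}

By \eqref{eq:H}, $(h\bx^0,-j,h\bw^0)$ is an arrow. Write it as $\Psi(\bx^0,-n,\bw^0)$. For each $t\in\Z$ choose $t'$ such that $d_t=c(\bw,t')-j-c(\bx,t)$ satisfies $|d_t|\le K$. Then $t'\to-\infty$ as $t\to-\infty$. By \eqref{eq:H} the arrows
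\[
(h\bx^t,d_t,h\bw^{t'})=\Psi(\bx^t,\,t'-t-n,\,\bw^{t'})
\]
have bounded length. Since $\Psi^{-1}$ is continuous, their preimages have length at most some $R$. So $\bx_{i-n}=\bw_i$ for $i\ge t'+R$, and letting $t\to-\infty$ gives $\bx=\sigma^n\bw$. Finally $(\bx^0,-n,\bw^0)=(\bw^0,n,\bw^n)^{-1}$, so $j=c(\bw,n)$.

\emph{Claim 2. Every orbit in $\Lambda_Y$ meets $H(\Lambda_X)$.}

Let $\by\in\Lambda_Y$ and take $R$ from Lemma \ref{lem:full}. For each $t\in\No$ there are a point $x(t)\in X$ and an integer $b_t$ with $|b_t|\le R$ such that $\bar h(x(t))_i=\by_{i-t+b_t}$ for $i\ge R$. Choose $n_t\ge0$ with $|c^{(n_t)}(x(t))-t|\le K$. Then $n_t\to\infty$. Along a subsequence, $b=c^{(n_t)}(x(t))-t+b_t$ is constant and $x(t)_{n_t+i}$ converges to a letter $\bx_i$ for each $i\in\Z$. We have $\bx\in\Lambda_X$. For fixed $n\in\Z$ and $i\ge K'$, and large $t$ in the subsequence, \eqref{eq:iter} gives
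\[
\bar h(\bx^n)_i=\bar h(\sigma^{n_t+n}x(t))_i=\bar h(x(t))_{i+c^{(n_t)}(x(t))+c(\bx,n)}=\by_{i+c(\bx,n)+b}.
\]
Hence $H(\bx)=\sigma^b\by$.

If $\Psi$ preserves degrees, then $c(\bx,n)=n$, and the two claims show that $H$ is a conjugacy. In general, extend $c(\bx,\cdot)$ to $\R$ by linear interpolation and put
\[
\theta(\bx,t)=\frac1N\int_t^{t+N}c(\bx,u)\,du.
\]
Then $\theta$ is continuous, $\partial\theta/\partial t\ge1/N$, and $\theta(\bx,t+n)=c(\bx,n)+\theta(\sigma^n\bx,t)$. So $[\bx,t]\mapsto[H(\bx),\theta(\bx,t)]$ is a well-defined continuous map of suspensions, taking flow lines onto flow lines in the right direction. It is surjective by Claim 2.

Suppose $[\bx,t]$ and $[\bw,t']$ have the same image. Then $H(\bx)=\sigma^jH(\bw)$ and $\theta(\bw,t')=j+\theta(\bx,t)$ for some $j$. With $n$ from Claim 1 we get $\theta(\bw,t')=\theta(\bw,t+n)$. So $t'=t+n$ and $[\bx,t]=[\bw,t']$. The map is therefore a continuous bijection of compact Hausdorff spaces, and hence a flow equivalence.
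\end{proof}

\begin{proposition}\label{prop:converse}
Suppose $\sigma(X)=X$ and $\sigma(Y)=Y$. If $\Lambda_X$ and $\Lambda_Y$ are flow equivalent, then $G(X)\cong G(F)$ for some transversal $F$ for $Y$. If they are conjugate, the isomorphism can be chosen to preserve degrees.
\end{proposition}

\begin{proof}
For subshifts on which $\sigma$ is surjective, write $X\prec Y$ if $G(X)\cong G(F)$ for some transversal $F$ for $Y$.

This relation is transitive. Let $G(X)\cong G(F)$ with $F\subseteq Y\times[m]$, and let $\Psi':G(Y)\to G(F')$ be an isomorphism extending $h'$, with $F'$ a transversal for $Y'$. The set $F''=(h'\times\mathrm{id})(F)$ is closed, and $G(F'')\cong G(F)$. The isomorphism $M_m(\Oo_Y)\to M_m(\Oo_{F'})$ given by Proposition \ref{prop:up} sends $1_F$ to $1_{F''}$. So $1_{F''}$ is a full projection in a full corner of a matrix algebra over $\Oo_{Y'}$, and by (M2) its diagonal blocks lie in $\D_{Y'}$. Hence $F''$ is a transversal for $Y'$.

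By Theorem \ref{thm:PS} it remains to treat conjugacy and both directions of symbol expansion. In each case fullness will be clear from Lemma \ref{lem:full}.

Suppose $\Lambda_X$ and $\Lambda_Y$ are conjugate. Composing the conjugacy and its inverse with powers of $\sigma$, we get continuous shift-commuting surjections $\phi:X\to Y$ and $\phi':Y\to X$ with $\phi'\phi=\sigma^t$ and $\phi\phi'=\sigma^t$ for some $t$. The map $h(x)=(\phi(x),x_0\cdots x_{t-1})$ is a homeomorphism of $X$ onto a closed set $F\subseteq Y\times\al^t$. The part of $F$ indexed by $\mu$ is $\phi(C(\mu))=\sigma^t(\phi'^{-1}(C(\mu)))$, whose indicator function lies in $\D_Y$. So $F$ is a transversal. Since $\sigma^k\phi(x)=\sigma^l\phi(x')$ implies $\sigma^{k+t}x=\sigma^{l+t}x'$, the map $(x,n,x')\mapsto(hx,n,hx')$ is an isomorphism onto $G(F)$.

Suppose $\Lambda_Y$ is obtained from $\Lambda_X$ by the substitution $\eta:a\mapsto a*$. Then $\eta(X)=Y\setminus C(*)$ is a clopen transversal, and
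\[
(\mu x,|\mu|-|\nu|,\nu x)\mapsto(\eta(\mu x),|\eta(\mu)|-|\eta(\nu)|,\eta(\nu x))
\]
is an isomorphism $G(X)\to G(\eta(X))$. So $X\prec Y$.

For the other direction, let $E=\{x\in X\mid ax\in X\}$ and $F=(X\times\{1\})\cup(E\times\{2\})$. This is a transversal for $X$. Define a homeomorphism $h:F\to Y$ by $h(x,1)=\eta(x)$ and $h(x,2)=*\eta(x)$. Send $((x,i),n,(x',j))$ to $(h(x,i),n'+i-j,h(x',j))$, where $n'$ is the degree of the image of $(x,n,x')$ under the previous isomorphism. This is an isomorphism $G(F)\to G(Y)$, so $Y\prec X$.
\end{proof}

\section{$(\Oo_X,C(X),\E_X)$ is a complete invariant}

We can now prove the main results.

\begin{theorem}\label{thm:coe}
Let $X$ and $Y$ be arbitrary subshifts and $h:X\to Y$ a homeomorphism. The following are equivalent.
\begin{itemize}
\item[a)] $h$ is a continuous orbit equivalence.
\item[b)] $h$ extends to an isomorphism $G(X)\to G(Y)$.
\item[c)] There is a $*$-isomorphism $\Phi:\Oo_X\to\Oo_Y$ with $\Phi(\E_X)=\E_Y$ and $\Phi(f\circ h)=f$ for all $f\in C(Y)$.
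\end{itemize}
In particular, $X$ and $Y$ are continuously orbit equivalent if and only if $(\Oo_X,C(X),\E_X)\cong(\Oo_Y,C(Y),\E_Y)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:coe} gives a)$\Rightarrow$b), and the converse was noted after \eqref{eq:step}. Proposition \ref{prop:up} gives b)$\Rightarrow$c). The elements of $\E_X$ and $\E_Y$ are continuous functions, so Proposition \ref{prop:down} gives c)$\Rightarrow$b).
\end{proof}

A conjugacy extends to a degree-preserving isomorphism, so \cite[Theorem 8.6]{Car} is the special case in which the cocycle is the constant $1$.

\begin{theorem}\label{thm:coefe}
If two subshifts $X$ and $Y$ are continuously orbit equivalent, then $\Lambda_X$ and $\Lambda_Y$ are flow equivalent.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:coe} with Proposition \ref{prop:flow} for $F=Y$.
\end{proof}

\begin{theorem}\label{thm:fe}
Let $\Lambda_X$ and $\Lambda_Y$ be arbitrary two-sided subshifts, where $\sigma(X)=X$ and $\sigma(Y)=Y$.
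\begin{itemize}
\item[a)] They are flow equivalent if and only if there are a transversal $F$ for $Y$ and a $*$-isomorphism $\Phi:\Oo_X\to\Oo_F$ with $\Phi(C(X))=C(F)$ and $\Phi(\E_X)=\E_F$.
\item[b)] They are conjugate if and only if there are a transversal $F$ for $Y$ and a gauge-equivariant $*$-isomorphism $\Phi:\Oo_X\to\Oo_F$ with $\Phi(C(X))=C(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
The forward implications follow from Propositions \ref{prop:converse} and \ref{prop:up}. For the converses, apply Proposition \ref{prop:down} in case a) and Proposition \ref{prop:gauge} in case b), and then Proposition \ref{prop:flow}.
\end{proof}

We say that $X$ satisfies \emph{condition (P)} if, whenever $x$ is periodic and $\mu x\in X$, we have $\mu x'\in X$ for all $x'\in X$ near $x$. This holds for shifts of finite type and for subshifts without periodic points, in particular for all infinite minimal subshifts.

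\begin{theorem}\label{thm:P}
If $X$ and $Y$ satisfy condition (P), then the conditions on $\E_X$ can be deleted from Theorems \ref{thm:coe} c) and \ref{thm:fe} a).
\end{theorem}

\begin{proof}
Let $x=\alpha x^*$ with $x^*$ periodic. Given $\mu$ and $\nu$, we may take $|\alpha|\ge|\nu|$. The function $1_{C(\mu,\nu)}$ is constant near $x$. If $x\in C(\mu,\nu)$, this follows from (P) at $x^*$, and otherwise it holds because $C(\mu,\nu)$ is closed. So every $f\in\D_X$ is continuous at every eventually periodic point.

Consequently each $S_\mu fS_\nu^*$, and hence each element of $\Oo_X$, is continuous at every arrow with eventually periodic range. The same holds for $\Oo_Y$ and its corners $\Oo_F$. So the hypothesis of Proposition \ref{prop:down} is automatic.
\end{proof}

\begin{remark}
The subalgebra $C(X)$ cannot be deleted. For shifts of finite type $\E_X=\Oo_X$, and there are such shifts with isomorphic algebras which are not flow equivalent \cite[Lemma 6.4]{Ror}. We do not claim that (P) is the weakest condition under which $\E_X$ can be deleted, but we show next that some condition is needed.
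\end{remark}

\section{$(\Oo_X,C(X))$ is not a complete invariant}

Call a subshift \emph{good} if it is sofic and mixing, $\sigma$ is surjective, and each periodic point $x$ has the same past $\{\mu\mid\mu x\in X\}$ as some other point. A good subshift has no periodic points isolated in past equivalence. The theorem in the introduction of \cite{BC} (Theorem 8.11 of the arXiv version) therefore asserts that, for good $X$ and $Y$, the subshifts $\Lambda_X$ and $\Lambda_Y$ are flow equivalent if and only if
\[
(\Oo_X\otimes\K,C(X)\otimes c_0)\cong(\Oo_Y\otimes\K,C(Y)\otimes c_0).
\]
Here $\K$ denotes the compact operators and $c_0$ their diagonal. We show that neither implication holds.

\begin{theorem}\label{thm:exA}
There are good subshifts $X$ and $Y$ with $(\Oo_X,C(X))\cong(\Oo_Y,C(Y))$ such that $\Lambda_X$ and $\Lambda_Y$ are not flow equivalent. In particular, $X$ and $Y$ are not continuously orbit equivalent.
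\end{theorem}

\begin{proof}
Use the alphabet $\{0,1,2,3\}$. In both subshifts, forbid $30^n2$ for all $n\ge0$, and forbid $10^n1$, $10^n2$ and $20^n1$ for odd $n$. In $X$ also forbid $20^n2$ for odd $n$. In $Y$ forbid $20^n2$ for even $n$ instead.

The forbidden words form regular languages, so both subshifts are sofic. Any point can be preceded by $0$. Any two admissible words can be joined through $3^j1$ or $3^j10$, for every $j\ge1$, which gives mixing. The past of a point depends only on its initial block $0^nb$ with $b\ne0$, and $0^\infty$ has the same past as $3^\infty$. So $X$ and $Y$ are good.

Let $h:X\to Y$ insert a $0$ before each $2$ whose preceding non-zero letter is $2$. This is a homeomorphism. In either subshift let $E$ be the set of points whose first non-zero letter is $2$. Then $p=1_E=1-S_3^*S_3$ lies in the diagonal.

Define $c=2$ on $2E\cap X$ and $c=1$ elsewhere on $X$. Define $c'=0$ on $2E\cap Y$ and $c'=1$ elsewhere on $Y$. These are cocycles of (discontinuous) homomorphisms $\Psi$ and $\Psi'$ extending $h$ and $h^{-1}$. Indeed, for $x\in E$ we have $h(2x)=20h(x)$ and $h(0x)=0h(x)$, and in all other cases $h(ax)=ah(x)$. Evaluating on the arrows $e_x$ and $e_y$ shows that $\Psi$ and $\Psi'$ are mutually inverse.

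The induced unitary $\ell^2(G(X))\to\ell^2(G(Y))$ conjugates $S_a$ to $S_a$ for $a\neq2$, and it conjugates $S_2$ to $S_2(1-p)+S_2S_0p$. Its inverse conjugates $S_a$ to $S_a$ for $a\ne2$, and $S_2$ to $S_2(1-p)+S_2S_0^*p$. By (M3) we obtain a $*$-isomorphism $\Oo_X\to\Oo_Y$, and it sends $f\circ h$ to $f$ for $f\in C(Y)$.

To separate the flow equivalence classes, call a two-sided subshift $\Lambda$ \emph{twisted} if there are a non-empty word $w$, left-infinite sequences $u_0,u_1$ and right-infinite sequences $v_0,v_1$ such that, for all large $n$ and all $i,j\in\{0,1\}$,
\[
u_iw^nv_j\in\Lambda\iff n\equiv ij\pmod2.
\]
All subwords of $u_iw^n$ and of $w^nv_j$ are then admissible. We may absorb an even number of copies of $w$ into the $u_i$ or the $v_j$, and we may permute $w$ cyclically.

Being twisted is invariant under conjugacy. Extend a conjugacy $\phi$ and its inverse $\phi'$ to sliding block codes on the full shifts. For a large even $t$ we have $\phi(u_iw^{n+t}v_j)=u_i'(w')^nv_j'$ for all $n$, with suitable $u_i'$, $w'$, $v_j'$. For large $n$, every subword of $u_iw^nv_j$ of a prescribed length is admissible, so $\phi'\phi$ fixes this sequence. It therefore lies in $\Lambda$ exactly when its image lies in $\phi(\Lambda)$.

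Being twisted passes to a symbol expansion, by applying the substitution to $u_i$, $w$ and $v_j$. Conversely, if the expansion is twisted, we can arrange that $w$ and the $v_j$ do not begin with $*$. Then $u_i$, $w$ and $v_j$ are images under the substitution, and the original subshift is twisted. By Theorem \ref{thm:PS}, being twisted is invariant under flow equivalence.

The subshift $\Lambda_Y$ is twisted, with $w=0$, $u_0=\cdots331$, $u_1=\cdots3312$, $v_0=133\cdots$ and $v_1=233\cdots$.

Suppose $\Lambda_X$ were twisted. If $w$ contained a non-zero letter, then membership of $u_iw^nv_j$ in $\Lambda_X$ would not depend on $n\ge2$. So $w$ is a block of zeros. For membership to depend on $n$, the length of $w$ must be odd, $u_i$ must end in $a_i0^{s_i}$, and $v_j$ must begin with $0^{t_j}b_j$, where $a_i,b_j\in\{1,2\}$. Then $s_i+t_j\equiv ij\pmod2$ for all $i,j$. Adding these four congruences gives $0\equiv1$, a contradiction.

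The last assertion of the theorem follows from Theorem \ref{thm:coefe}.
\end{proof}

\begin{theorem}\label{thm:exB}
There are good subshifts $X$ and $Y$ such that $\Lambda_X$ and $\Lambda_Y$ are conjugate, but $(\Oo_X\otimes\K,C(X)\otimes c_0)\not\cong(\Oo_Y\otimes\K,C(Y)\otimes c_0)$.
\end{theorem}

\begin{proof}
We first observe that $C(X)\otimes c_0$ determines $\D_X\otimes c_0$ (cf. \cite[Theorem 3.3]{BC}). A projection in $\Oo_X\otimes\K$ commuting with $C(X)\otimes c_0$ is a diagonal matrix whose entries are projections in $C(\T)$, hence constants. By (M2) it lies in $\D_X\otimes c_0$. So $\D_X\otimes c_0$ is the closed span of these projections.

Let $d(x)$ be the number of characters of $\D_X$ which restrict to evaluation at $x$ on $C(X)$. By the above, the set of values of $d$ is an invariant of $(\Oo_X\otimes\K,C(X)\otimes c_0)$. If the germs at $x$ of the sets $C(\mu,\nu)$ generate a finite Boolean algebra, then $d(x)$ is its number of atoms.

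Let $X\subseteq\{0,1,2,3,4\}^{\No}$ be defined by forbidding $a0^nb$ for all $n\ge0$ and all distinct $a,b\in\{1,2,3\}$. Let $\Lambda_Y$ be the image of $\Lambda_X$ under the conjugacy which replaces each $0$ directly following a $1$ or a $2$ by a new letter $5$, and let $Y$ be its one-sided subshift.

Both subshifts are sofic, and they are mixing because words can be joined through a block of $4$'s. The past of a point containing a letter from $\{1,2,3,4\}$ is determined by its prefix ending at that letter, and $0^\infty$ has the same past as $04^\infty$. So both are good.

If $x\in X$ has infinitely many non-zero letters, then every $1_{C(\mu,\nu)}$ is constant near $x$, so $d(x)=1$. Now let $x=\alpha0^\infty$. For $x'$ near $x$, let $b(x')$ be the first non-zero letter after $\alpha$, with $b(x)=4$. Sufficiently near $x$, membership in a given $C(\mu,\nu)$ depends only on $b(x')$. The sets $C(a,\alpha)$, $a=1,2,3$, separate the values of $b$. So $d(x)$ is the number of values that $b$ takes arbitrarily near $x$. This number is $2$ if the last non-zero letter of $\alpha$ is $1$, $2$ or $3$, and it is $4$ otherwise. Thus $d$ takes the values $1$, $2$ and $4$ on $X$.

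Near $y=50^\infty\in Y$, membership in a given $C(\mu,\nu)$ again depends only on the first non-zero letter $b$ after the initial $5$, with $b(y)=4$. Here $b$ takes exactly the values $1$, $2$ and $4$, and these are separated by the sets $\{y'\mid1y'\in Y\}$ and $\{y'\mid2y'\in Y\}$. Hence $d(y)=3$, and the two pairs are not isomorphic.
\end{proof}

\begin{remark}
In the last example there is no \emph{clopen} transversal $F$ for $X$ with $(\Oo_Y,C(Y))\cong(\Oo_F,C(F))$, because the value $3$ does not occur for such an $F$. So the closed transversals in Theorem \ref{thm:fe} cannot be replaced by clopen ones, just as $\E_X$ cannot be deleted by Theorem \ref{thm:exA}. For shifts of finite type both distinctions disappear, since $\D_X=C(X)$.
\end{remark}

\end{document}
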